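\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\def\proof{{\bf Proof. }}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ov}{\overline}
\parskip\medskipamount

\begin{document}
\title{\bf On finitely generated groups containing $SL_2(R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R = R_0[s,t]$, where $R_0$ is a finitely generated domain with infinitely
many non--associate primes, and let $F$ be the field of fractions of $R$.
Abramenko showed, by means of Bass--Serre theory, that no finitely generated
subgroup of $SL_2(F)$ contains $SL_2(R)$. We give a short proof which uses
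neither trees nor amalgams. It rests on one observation: if two columns of
Laurent series have determinant $1$, then their leading coefficients have
determinant $0$ or $1$. Combined with standard commutative algebra, the same
observation proves Abramenko's conjecture that the theorem holds for all
finitely generated domains of Krull dimension at least $3$.
\end{abstract}

{\footnotesize {\bf Mathematics Subject Classification 2020:}
20H25, 20F05; 13F20. \\
{\bf Key words and phrases:} $SL_2$, finite generation, elementary matrices,
$GE_2$, leading coefficients.}

\section{Introduction}

This note is concerned with the case $SL_2$ of a problem of A.~Rapinchuk about
reductive groups (see \cite[Questions 1.1 and 4.1]{Ab1}).

\begin{question} \label{Q} \rm
For which finitely generated integral domains $R$, with field of fractions $F$,
does $SL_2(R)$ lie in a finitely generated subgroup of $SL_2(F)$?
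\end{question}

Rings of $S$--integers in global fields have this property (see
\cite[Example 4.4]{Ab1}). In 2008, Abramenko found a large class of rings which
do not \cite[Theorems 1.2 and 4.7]{Ab1}. Our purpose is to give a simpler proof
of his result (see Theorem~\ref{Main}).

\begin{theo}[Abramenko] \label{main}
Suppose that the finitely generated integral domain $R_0$ has infinitely many
non--associate prime elements, and let $F$ be the field of fractions of the
polynomial ring $R = R_0[s,t]$. Then no group $\Gamma$ with
$SL_2(R) \leq \Gamma \leq SL_2(F)$ is finitely generated.
\end{theo}

Write $E_2$ for the subgroup of $SL_2$ generated by the elementary matrices.
The theorem reduces at once to finding, for each nonzero $f \in R$, an element
of $SL_2(R)$ outside $E_2(R[1/f])$. The difficulty is to prove that a candidate
really lies outside this group. In \cite{Ab1} this is done with the
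Bruhat--Tits tree, the structure theory of groups acting on trees, and a coset
computation. Ionin and Semidetnov \cite{IS}, who treat a related matrix, argue
with normal forms in the corresponding amalgam. Recently Abramenko has
streamlined his method and obtained a general criterion
\cite[Theorem 3.9]{Ab2}, whose proof follows geodesics in the same tree. He
remarks there that the results of \cite{Ab1} on finite generation can now be
simplified and generalized, and defers this to another paper.

We keep from \cite{Ab1} the reduction to $E_2(R[1/f])$ and the candidate
matrix, including the choice of its parameters $p$ and $1-sc$. What we replace
is the proof that this matrix is not in $E_2(R[1/f])$. To a column of Laurent
series we attach the ideal generated by the two entries of its leading
coefficient. The columns of a matrix of determinant $1$ turn out to have
isomorphic ideals. Since an elementary column operation leaves one column
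untouched, only principal ideals can be reached from the identity matrix
(Lemma~\ref{key}). The candidate visibly has a non--principal one.

Leading terms have long been used to detect non--elementary matrices over
polynomial rings, by Cohn \cite{Co}, to whom the shape of the candidate goes
back, and by Park \cite{Pa}. For graded domains, Chu \cite[Theorem 1.2]{Chu}
showed that a non--principal ideal with two homogeneous generators forces
$SL_2 \neq E_2$. (We quote this from \cite{IS}, and claim no novelty for our
argument in the graded case.) Changing one column at a time amounts to walking
in Hutchinson's graph of unimodular rows \cite{Hu}, and pairs which generate a
principal ideal are his B\'ezout pairs.

Our argument also gives the following stronger statement (see
Theorem~\ref{General}). It proves Conjecture~5.1 of \cite{Ab1} and answers
Question~5.2 of that paper in the negative.

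\begin{theo} \label{general}
If $R$ is a finitely generated integral domain of Krull dimension at least $3$
and $L$ is any field containing $R$, then no group $\Gamma$ with
$SL_2(R) \leq \Gamma \leq SL_2(L)$ is finitely generated.
\end{theo}

Section~\ref{columns} contains the lemma about leading coefficients, and
Section~\ref{proofmain} deduces Theorem~\ref{main}. This proof quotes nothing
deeper than Hilbert's basis theorem. Section~\ref{further}, which is not needed
for Theorem~\ref{main}, treats Theorem~\ref{general} and ends with a comment on
dimension $2$.

\section{About columns of matrices in $E_2(A[1/\pi])$} \label{columns}

Throughout this section, $A$ is an integral domain, $\pi \in A$ is a prime
element with $\bigcap_{n \geq 0} \pi^n A = \{0\}$, and $D := A/\pi A$. A bar
denotes reduction modulo $\pi$. For Theorem~\ref{main} we only need the power
series ring $A = D[[\pi]]$.

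Given a nonzero column $u \in A[1/\pi]^2$, there is a unique $m \in \ZZ$ such
that $u_0 := \pi^m u$ lies in $A^2$ but not in $\pi A^2$. We call the nonzero
column $\ov{u_0} \in D^2$ the \emph{leading coefficient} of $u$, and we write
$I(u)$ for the ideal of $D$ generated by its two entries.

\begin{lemma} \label{key}
If $u$ is a column of a matrix in $E_2(A[1/\pi])$, then $I(u)$ is principal.
\end{lemma}

\proof Let $u,v$ be the columns of any matrix in $SL_2(A[1/\pi])$. Then
$\det(u_0,v_0) = \pi^k$ for some $k \in \ZZ$, and $k \geq 0$ because this
determinant lies in $A$.
\begin{itemize}
\item If $k = 0$, then $\det(\ov{u_0},\ov{v_0}) = 1$, so $I(u) = I(v) = D$.
\item If $k > 0$, then $\det(\ov{u_0},\ov{v_0}) = 0$. So
$\ov{v_0} = \lambda \ov{u_0}$ for some $\lambda \neq 0$ in the field of
fractions of $D$, and $I(v) = \lambda I(u)$.
\end{itemize}
In either case, if one of $I(u)$, $I(v)$ is principal, then both are. Both are
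principal for the identity matrix, and right multiplication by an elementary
matrix leaves one column unchanged. The lemma follows by induction on the
number of elementary factors.
\qed

We apply this to the following matrices of determinant $1$:
$$M(x,y;z) := \begin{pmatrix} 1 - xyz & x^2 z \\ -y^2 z & 1 + xyz
\end{pmatrix}.$$
The resulting statement is part of \cite[Theorem 3.9]{Ab2}.

\begin{cor} \label{matrix}
Let $x,y \in A$ and $z \in A[1/\pi] \setminus A$. If the ideal
$(\ov{x},\ov{y})$ of $D$ is not principal, then
$M(x,y;z) \notin E_2(A[1/\pi])$.
\end{cor}

\proof Write $z = \pi^{-e} w$ with $e \geq 1$ and $w \in A \setminus \pi A$.
The second column of the matrix is $v = \pi^{-e}(x^2 w,\ \pi^e + xyw)^T$. The
hypothesis forces $\ov{x} \neq 0$. Hence
$I(v) = \ov{x}\,\ov{w} \cdot (\ov{x},\ov{y})$, which is not principal.
\qed

\begin{remark} \rm
Although we shall not need it, we also recover \cite[Theorem 1.3]{Ab1}:
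\emph{if $SL_2(A[1/\pi]) = E_2(A[1/\pi])$, then $D$ is a B\'ezout domain and
$SL_2(A) \to SL_2(D)$ is onto.} The first assertion is immediate from
Corollary~\ref{matrix}. For the second, call a nonzero column in $D^2$
\emph{liftable} if it is proportional to the first column of $\ov{h}$ for some
$h \in SL_2(A)$. In the proof of Lemma~\ref{key}, both $\ov{u_0}$ and
$\ov{v_0}$ are liftable if $k = 0$, and both or neither if $k > 0$. So all
columns of matrices in $E_2(A[1/\pi])$ have liftable leading coefficients. Now
let $N \in SL_2(D)$ have first column $(\ov{x},\ov{y})^T$. This column is
liftable: that is clear if $\ov{x} = 0$, and otherwise we use the second column
of $M(x,y;1/\pi)$. Thus $\ov{h}^{\,-1}N$ is triangular for some
$h \in SL_2(A)$. It therefore lies in $E_2(D)$, the image of $E_2(A)$, and so
$N$ lifts.
\end{remark}

\section{Non--finite generation for $R = R_0[s,t]$} \label{proofmain}

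In this section $R_0$, $R$ and $F$ are as in Theorem~\ref{main}. We first
provide the non--principal ideal.

\begin{lemma} \label{ideal}
Let $0 \neq c \in R_0[s]$ and $D := R_0[s][1/c]$. There are $p,g \in R_0[s]$
such that $p$ is a prime element of $D$ and
$pD \subsetneq (p,g) \subsetneq D$. In particular, the ideal $(p,g)$ of $D$ is
not principal.
\end{lemma}

\proof As $R_0$ is noetherian, a nonzero coefficient of $c$ has only finitely
many prime divisors up to associates. So there is a prime $p$ of $R_0$ such
that $c$ has nonzero image in the domain $Q := (R_0/pR_0)[s]$. Then
$D/pD = Q[1/c]$ is a domain, so $p$ is prime in $D$.

Put $g := 1 - sc$. Its image in $Q$ has positive degree, and hence is neither
zero nor a unit. Thus $g \notin pD$. Since $c$ is already invertible modulo
$g$, we also have $D/(p,g) = Q/gQ \neq 0$. Finally, a generator of $(p,g)$
would be a divisor of the prime $p$ which is neither a unit nor associate
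to $p$.
\qed

We can now prove Theorem~\ref{main}, in the form given in
\cite[Theorem 4.7]{Ab1}.

\begin{theo} \label{Main}
The group $SL_2(R)$ is contained neither in $E_2(S)$ for a finitely generated
$R$--subalgebra $S$ of $F$, nor in a finitely generated subgroup $\Gamma$ of
$SL_2(F)$.
\end{theo}

\proof Each generator of $\Gamma$ is a product of elementary matrices over the
field $F$. Taking a common denominator, we get $\Gamma \leq E_2(R[1/f])$ for
some nonzero $f \in R$. Likewise $S$ lies in some $R[1/f]$. So it suffices to
show that $SL_2(R) \not\subseteq E_2(R[1/f])$ for every nonzero $f \in R$.

Regard $f$ as a polynomial in $t$, of degree $d$ and with leading coefficient
$c \in R_0[s]$. Put
$$D := R_0[s][1/c], \qquad \pi := t^{-1}, \qquad A := D[[\pi]].$$
The Laurent series ring $A[1/\pi]$ contains $R$, and $f \in ct^d(1 + \pi A)$ is
a unit in it. Hence $R[1/f] \subseteq A[1/\pi]$. Take $p,g$ from
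Lemma~\ref{ideal}. Then $M(p,g;t)$ lies in $SL_2(R)$. By
Corollary~\ref{matrix} it does not lie in $E_2(A[1/\pi])$, and hence not in
$E_2(R[1/f])$.
\qed

\section{A conjecture and a question of Abramenko} \label{further}

To treat arbitrary rings and fields, we need a substitute for the expansion in
powers of $t^{-1}$. It will come from the following textbook results.

\begin{fact} \label{facts}
Let $B$ be a finitely generated integral domain with prime ring $Z$.
\begin{itemize}
\item[(i)] The Krull dimension of $B$ is at most $\dim Z$ plus the
transcendence degree of $B$ over $Z$ {\rm \cite[Theorem 15.5]{Ma}}.
\item[(ii)] The integral closure of $B$ in a finite extension of its field of
fractions is a finitely generated $B$--module {\rm \cite[Theorem 4.14]{Ei}}.
\item[(iii)] For every finitely generated $B$--algebra $D$ there is a nonzero
$c \in B$ such that $D[1/c]$ is a free $B[1/c]$--module
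{\rm \cite[Theorem 14.4]{Ei}}.
\end{itemize}
\end{fact}

\begin{lemma} \label{model}
Let $B \subseteq S$ be finitely generated integral domains, and let $t \in S$
be transcendental over $B$. Then the field of fractions $K$ of $S$ has a
finitely generated subring $A \supseteq B$ with a prime element $\pi$ such that
$$B \cap \pi A = \{0\}, \qquad S \subseteq A[1/\pi], \qquad t \notin A.$$
\end{lemma}

\proof Let $z_1,\ldots,z_k$ be a transcendence basis of $K$ over the field of
fractions of $B[t]$. Let $C$ be the integral closure in $K$ of the polynomial
ring $C_0 := B[z_1,\ldots,z_k,t^{-1}]$. By Fact~\ref{facts}(ii), $C$ is a
finitely generated normal domain, and its field of fractions is $K$. Choose a
prime ideal $P$ of $C$ lying over the height one prime $t^{-1}C_0$. By
incomparability, $P$ has height one. So $C_P$ is a discrete valuation ring, and
$K = C_P[1/\pi]$ for a uniformizer $\pi \in P$.

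The ideal $P \subseteq \pi C_P$ and the ring $S \subseteq C_P[1/\pi]$ are both
finitely generated. Taking a common denominator $h \in C \setminus P$ and
setting $A := C[1/h]$, we therefore get $PA = \pi A$ and
$S \subseteq A[1/\pi]$. Thus $\pi$ is prime in $A$, and
$\pi A \cap C_0 = t^{-1}C_0$. This last equality gives
$B \cap \pi A = \{0\}$. It also shows that $t^{-1}$ is not a unit of $A$.
\qed

The following is Theorem~\ref{general} of the Introduction.

\begin{theo} \label{General}
Let $L$ be a field and $R \subseteq L$ a finitely generated subring of Krull
dimension at least $3$. Then no finitely generated subgroup $\Gamma$ of
$SL_2(L)$ contains $SL_2(R)$.
\end{theo}

\proof By Fact~\ref{facts}(i), $R$ contains a polynomial ring $R_0[s,t]$, where
$R_0$ is $\ZZ$ or a polynomial ring in one variable over a finite field. In
both cases $R_0$ has infinitely many non--associate primes. Put $B := R_0[s]$.
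Since $SL_2(L) = E_2(L)$, we have $\Gamma \leq E_2(S)$ for a finitely generated
ring $S$ with $B[t] \subseteq S \subseteq L$.

Choose $A$ and $\pi$ as in Lemma~\ref{model}. As $A$ is a noetherian domain,
$\bigcap_n \pi^n A = \{0\}$. The finitely generated domain $D := A/\pi A$
contains $B$. By Fact~\ref{facts}(iii) there is a nonzero $c \in B$ such that
$D' := D[1/c]$ is free over $B' := B[1/c]$. Lemma~\ref{ideal}, applied to $B'$,
yields nonzero $p,g \in B$ such that multiplication by $g$ is injective but not
surjective on $B'/pB'$. The same then holds on the nonzero free
$B'/pB'$--module $D'/pD'$.

Suppose that $pD + gD = dD$ for some $d \in D$, and write $p = da$, $g = db$.
Then $ga = pb$, so $a \in pD'$ by injectivity. Now $p = da$ shows that $d$ is a
unit of $D'$. Hence $pD' + gD' = D'$, which contradicts non--surjectivity. So
$p$ and $g$ generate a non--principal ideal of $D$. By
Corollary~\ref{matrix}, the matrix $M(p,g;t) \in SL_2(R)$ lies outside
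$E_2(A[1/\pi])$, and hence outside $\Gamma$.
\qed

\begin{remark} \rm
We do not settle Question~\ref{Q} in Krull dimension $2$. For $R = \ZZ[t]$, the
argument of Section~\ref{proofmain} leads to the principal ideal domain
$D = \ZZ[1/c]$, for which Lemma~\ref{key} says nothing. In fact, a proof of
$SL_2(\ZZ[t,t^{-1}]) = E_2(\ZZ[t,t^{-1}])$ by Abramenko and Bux is announced in
\cite{Ab2}. The latter group is finitely generated (see
\cite[proof of Lemma 4.2]{Ab1}), so their result would show that the bound $3$
in Theorem~\ref{general} cannot be lowered.
\end{remark}

\end{document}
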